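\documentclass{llncs}
\usepackage{amsmath,amssymb,mathpartir}

\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\Obs}{\mathrm{Obs}}
\newcommand{\Inf}{\mathrm{Inf}}
\newcommand{\tick}{\checkmark}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\eff}{\mathrel{\&}}

\begin{document}

\title{A Direct Proof of Soundness and Completeness for B\"uchi Types}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Hofmann and Chen showed that their B\"uchi type and effect system
certifies exactly those recursive programs whose finite and infinite
traces are all accepted by a given B\"uchi automaton. We give a simpler,
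self-contained proof. It rests on two observations: (a) a word denoted
by an effect need only be similar to a real trace, a property that
survives the closure built into the effects; (b) an inclusion between
sets of observed prefixes suffices to produce that trace. No auxiliary
type system, Galois connection or transfer of fixpoints is needed.
\end{abstract}

\section{Introduction}

A type and effect system describes the events a program may issue by
annotating its type. For safety properties one may guess the effect of a
recursive procedure and check the guess against the body. For liveness
properties this is unsound. Hofmann and Chen~\cite{HC} therefore type the
recursive call with a variable $X$, obtain an effect
$\cA\cdot X\cup\cE$ for the body, and conclude
$\cA^*\cdot\cE\cup\cA^\omega$. Their effects are drawn from a finite set
determined by a policy automaton $\fA$. Their main theorem
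\cite[Theorem~5]{HC} says that every procedure has a derivable effect
whose denotation is contained in $L(\fA)$ if and only if all traces of
the procedure are in $L(\fA)$.

The original proof has three stages. First, a second type system, with
arbitrary languages as effects, is shown sound and complete by fixpoint
arguments. Next, languages are related to finite effects by a Galois
connection, which is shown to preserve union, concatenation, least
fixpoints and $\omega$-iteration. The last of these is the crux and
uses a Ramsey-type lemma on infinite products of classes
\cite[Lemma~8]{HC}. Finally, derivations are transported from one system
to the other.

We prove the theorem, for the same rules and the same effects, without
these stages. Write $e\xrightarrow{u}e'$ if $u$ followed by any observable
prefix of $e'$ is an observable prefix of $e$. Our invariant says that
each class in the coefficient of a variable contains such a word $u$ for
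the corresponding procedure. At the recursion rule this provides, for
each class in $\cA$, a loop $f\xrightarrow{u}f$. Any infinite product of
these loops is a trace of $f$, because its prefixes are observable.
Every word denoted by $\cA^\omega$ can be turned into such a product by
exchanging factors that the automaton cannot tell apart. So the effect
contains a rejected word only if $f$ has a rejected trace.

This argument does not involve Ramsey's theorem. That theorem, the only
result we use without proof, enters once, in the soundness direction.

\subsection{Related work}

The language, the abstraction, the typing rules and the statements of
our two theorems are due to Hofmann and Chen~\cite{HC}; see also
\cite{HClics}. Hofmann and Ledent~\cite{HL} treat higher-order recursion,
and Wang and Cousot~\cite{WC} use the abstraction with congruences
obtained from temporal formulas. Erbatur, Sch\"opp and Xu~\cite{ESX}
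develop a related system for Featherweight Java. They too begin with
language-valued effects, and obtain soundness of the finite system by
abstracting a greatest fixpoint. The reading of coefficients as traces
that lead up to a call is explicit in their work.

Meyer, Muskalla and Neumann~\cite{MMN} decide inclusion of
$\omega$-context-free in $\omega$-regular languages by searching for
lassos. Their summaries between two nonterminals are the closest
counterpart of our sets $\cR(e,e')$. They are least solutions of
inequalities, which are then matched with paths in a graph. That
criterion concerns infinite words only and is not about typing
derivations.

The automata theory we use is classical. The congruence and
Lemma~\ref{lem-buchi} go back to B\"uchi~\cite{Buchi}; see also~\cite{PP}.
The similarity relation is standard in the algebraic theory of infinite
words, e.g.\ in Diekert and Gastin~\cite{DG}. The words $u$ with
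$e\xrightarrow{u}e'$ form a residual of one language by another, as
studied by Conway~\cite{Conway}. Our contribution is the invariant that
combines these notions and can be checked on the finite typing rules
themselves.

\subsection{Outline}

Sections~\ref{sec-sem} and~\ref{sec-sys} recall the trace semantics and
the type and effect system. Section~\ref{sec-main} proves soundness
(Theorem~\ref{thm-sound}) and then the main result
(Theorem~\ref{thm-complete}), whose key step is Lemma~\ref{lem-wit}. The
Appendix has two examples and the proofs of the standard facts about
automata and of a corollary.

\section{Trace Semantics}\label{sec-sem}

Fix an alphabet $\Sigma$ of events and a program, that is, a finite set
$\cF$ of procedures with a body $e_f$ for each $f\in\cF$. Bodies are
expressions of the grammar
\[
 e ::= o(a)\mid f\mid e_1\,;e_2\mid e_1\,?\,e_2
 \qquad(a\in\Sigma,\ f\in\cF).
\]
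Here $o(a)$ issues $a$, and $?$ is non-deterministic choice. To make
silent divergence visible, every call, terminating or not, issues an
extra symbol $\tick$. Put $\Gamma=\Sigma\uplus\{\tick\}$, and let $\theta$
erase all $\tick$s from a finite or infinite word.

The sets $\Fin(e)\subseteq\Gamma^*$ of completed traces and
$\Obs(e)\subseteq\Gamma^*$ of observed traces, written $e\Downarrow u$ and
$e\Uparrow u$ in~\cite{HC}, are generated inductively by
\begin{align*}
\Fin(o(a))&=\{a\}, & \Obs(o(a))&=\{\epsilon,a\},\\
\Fin(f)&=\tick\,\Fin(e_f), & \Obs(f)&=\{\epsilon\}\cup\tick\,\Obs(e_f),\\
\Fin(e_1\,;e_2)&=\Fin(e_1)\,\Fin(e_2), &
 \Obs(e_1\,;e_2)&=\Obs(e_1)\cup\Fin(e_1)\,\Obs(e_2),\\
\Fin(e_1\,?\,e_2)&=\Fin(e_1)\cup\Fin(e_2), &
 \Obs(e_1\,?\,e_2)&=\Obs(e_1)\cup\Obs(e_2).
\end{align*}
By induction on these clauses, every prefix of a word in
$\Fin(e)\cup\Obs(e)$ belongs to $\Obs(e)$.

\begin{definition}[Trace Semantics]
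Let $\Inf(e)$ consist of the words in $\Gamma^\omega$ all of whose finite
prefixes (equivalently, infinitely many of them) are in $\Obs(e)$. We write
$e\downarrow w$ for $w\in\theta(\Fin(e))$ and $e\uparrow w$ for
$w\in\theta(\Inf(e))$. The set of traces of $e$ is
$T(e)=\{w\mid e\downarrow w\text{ or }e\uparrow w\}$.
\end{definition}

Thus $T(e)\subseteq\Sigma^{\leq\omega}=\Sigma^*\cup\Sigma^\omega$, and
$e\uparrow w$ may hold for finite $w$.

\begin{lemma}\label{lem-inf}
We have $\Inf(o(a))=\emptyset$, $\Inf(f)=\tick\,\Inf(e_f)$, and
\begin{align*}
\Inf(e_1\,?\,e_2)&\subseteq\Inf(e_1)\cup\Inf(e_2),\\
\Inf(e_1\,;e_2)&\subseteq\Inf(e_1)\cup\Fin(e_1)\,\Inf(e_2).
\end{align*}
\end{lemma}
\begin{proof}
The equations are immediate. A word in $\Inf(e_1\,?\,e_2)$ has infinitely
many prefixes in one of the two sets $\Obs(e_i)$. A word
$w\in\Inf(e_1\,;e_2)\setminus\Inf(e_1)$ has only finitely many prefixes in
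$\Obs(e_1)$, hence in $\Fin(e_1)$. So there is a single $u\in\Fin(e_1)$
such that infinitely many prefixes of $w$ lie in $u\,\Obs(e_2)$. Then
$w\in u\,\Inf(e_2)$. \qed
\end{proof}

\section{B\"uchi Type and Effect System}\label{sec-sys}

\subsection{Extended B\"uchi Automata}

Fix a non-deterministic finite automaton $\fA=(Q,\Sigma,\delta,q_0,F)$.
Its language $L(\fA)\subseteq\Sigma^{\leq\omega}$ contains a finite word
if some run from $q_0$ on it ends in $F$, and an infinite word if some run
from $q_0$ on it visits $F$ infinitely often.

Two nonempty finite words are in the same \emph{class} if they label paths
between the same pairs of states, and also label paths visiting $F$
between the same pairs of states. The empty word forms a class of its own.
Writing $[u]$ for the class of $u$, the classes form a finite monoid $\cQ$
with $[u][v]=[uv]$. For $u\in\Gamma^*$ we put $[u]=[\theta(u)]$; in
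particular $[\tick]=[\epsilon]$.

A pair of classes $(C,D)$ is \emph{linked} if $CD=C$ and $DD=D$ in $\cQ$.
Its \emph{cell} is the nonempty language
$CD^\omega=\{cd_1d_2\cdots\mid c\in C,\ d_i\in D\}$. Factors of an infinite
product are always allowed to be empty, so each class $C$ is itself a cell,
namely that of $(C,[\epsilon])$.

\begin{definition}[Similarity]
Let $\approx$ be the least equivalence relation on $\Sigma^{\leq\omega}$
such that $x_1x_2\cdots\approx y_1y_2\cdots$ whenever
$x_i,y_i\in\Sigma^*$ and $[x_i]=[y_i]$ for all $i$. For languages $V,W$ we
write $V\lesssim W$ if for each $v\in V$ there is $w\in W$ with
$v\approx w$.
\end{definition}

The following standard facts are proved in Appendix~\ref{app-proofs}.

\begin{lemma}\label{lem-buchi}
Let $u\in\Sigma^*$ and $v,w\in\Sigma^{\leq\omega}$.
\begin{itemize}
\item[(a)] If $v\approx w$, then $uv\approx uw$.
\item[(b)] If $v$ and $w$ lie in a common cell, then $v\approx w$.
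\item[(c)] If $v\approx w$ and $v\in L(\fA)$, then $w\in L(\fA)$.
\item[(d)] The word $w$ lies in some cell.
\end{itemize}
\end{lemma}

\subsection{B\"uchi Abstraction}

For a set $\cU$ of classes let $\gamma(\cU)$ be their union, and for a set
$\cV$ of linked pairs let $\gamma(\cV)$ be the union of their cells. Call
$\cV$ \emph{closed} if it contains every linked pair whose cell meets
$\gamma(\cV)$. Let $\cM_*$ be the powerset of $\cQ$ and let
$\cM_{\leq\omega}$ be the set of closed sets. For
$V\subseteq\Sigma^{\leq\omega}$, let $\alpha(V)$ be the least closed set
containing all linked pairs whose cells meet $V$. Its members are the
pairs whose cells are joined to $V$ by a finite chain of overlapping
cells. Parts (d) and (b) of Lemma~\ref{lem-buchi} therefore give,
respectively,
\begin{equation}\label{eq-alpha}
 V\subseteq\gamma(\alpha(V))\qquad\text{and}\qquad
 \gamma(\alpha(V))\lesssim V.
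\end{equation}

For $\cA,\cU\in\cM_*$ and $\cV\in\cM_{\leq\omega}$, let $\cA^*$ be the
submonoid generated by $\cA$, and put
\begin{gather*}
\cA\cdot\cU=\{AC\mid A\in\cA,\ C\in\cU\},\qquad
\cA^\omega=\alpha(\gamma(\cA)^\omega),\\
\cA\cdot\cV=\{(AC,D)\mid A\in\cA,\ (C,D)\in\cV\}.
\end{gather*}
Clearly $\gamma(\cA)\,\gamma(\cV)\subseteq\gamma(\cA\cdot\cV)$. The next
lemma, also proved in Appendix~\ref{app-proofs}, serves only to make the
typing rules well defined.

\begin{lemma}\label{lem-closed}
If $\cV$ and $\cV'$ are closed, so are $\cV\cup\cV'$ and $\cA\cdot\cV$.
\end{lemma}

\subsection{Typing Rules}

An \emph{effect expression} is a formal union
$\cE=\bigcup_X\cA_X\cdot X\cup\cB$ over variables $X$, with coefficients
$\cA_X\in\cM_*$ and constant term $\cB\in\cM_{\leq\omega}$. The variable $X$
\emph{occurs} in $\cE$ if $\cA_X\neq\emptyset$, and $X$ alone abbreviates
$\{[\epsilon]\}\cdot X$. The operations $\cE\cup\cE'$ and $\cU\cdot\cE$ act
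on each coefficient and on the constant term. If $\eta$ maps variables to
$\cM_{\leq\omega}$, then $\cE(\eta)=\bigcup_X\cA_X\cdot\eta(X)\cup\cB$.

An \emph{environment} $\Delta$ is a set of bindings $f\eff(\cU,X)$, with
$\cU\in\cM_*$, in which different bindings have different variables.
Figure~\ref{fig-rules} gives the rules. By inspection, if
$\Delta\vdash e\eff(\cU,\cE)$ is derivable, then only variables of
$\Delta$ occur in $\cE$.

\begin{figure}[ht]
\small
\begin{mathpar}
\inferrule[Prim]{ }{\Delta\vdash o(a)\eff(\{[a]\},\emptyset)}
\and
\inferrule[Var]{ }{\Delta,f\eff(\cU,X)\vdash f\eff(\cU,X)}
\and
\inferrule[Seq]
 {\Delta\vdash e_1\eff(\cU_1,\cE_1)\\ \Delta\vdash e_2\eff(\cU_2,\cE_2)}
 {\Delta\vdash e_1\,;e_2\eff(\cU_1\cdot\cU_2,\ \cE_1\cup\cU_1\cdot\cE_2)}
\and
\inferrule[Choice]
 {\Delta\vdash e_1\eff(\cU_1,\cE_1)\\ \Delta\vdash e_2\eff(\cU_2,\cE_2)}
 {\Delta\vdash e_1\,?\,e_2\eff(\cU_1\cup\cU_2,\ \cE_1\cup\cE_2)}
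\and
\inferrule[Rec]
 {\Delta,f\eff(\cU,X)\vdash e_f\eff(\cU,\ \cA\cdot X\cup\cE)\\
  X\text{ does not occur in }\cE}
 {\Delta\vdash f\eff(\cU,\ \cA^*\cdot\cE\cup\cA^\omega)}
\end{mathpar}
\caption{The B\"uchi Type and Effect System of \cite{HC}}
\label{fig-rules}
\end{figure}

We write $\eta\models\Delta$ if each binding $f\eff(\cU,X)$ of $\Delta$ is
both \emph{justified}, meaning that $\Delta\vdash e_f\eff(\cU,\cE)$ for some
$\cE$, and \emph{satisfied}, meaning that $f\uparrow w$ implies
$w\in\gamma(\eta(X))$. This holds vacuously when $\Delta$ is empty.

\section{Soundness and Completeness}\label{sec-main}

\subsection{Soundness}

We follow one trace at a time through the derivation, keeping its $\tick$s.

\begin{theorem}[Soundness]\label{thm-sound}
Suppose that $\eta\models\Delta$ and $\Delta\vdash e\eff(\cU,\cE)$. Then
$e\downarrow w$ implies $w\in\gamma(\cU)$, and $e\uparrow w$ implies
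$w\in\gamma(\cE(\eta))$.
\end{theorem}
\begin{proof}
Choose a justifying derivation for each binding of $\Delta$. Let $J$ be
the set of all judgements in these derivations and in the given one. We
prove two claims, in which $\Delta\vdash e\eff(\cU,\cE)$ ranges over $J$.

\smallskip\noindent
\emph{Claim 1. If $u\in\Fin(e)$, then $[u]\in\cU$.}
Use induction on the generation of $u\in\Fin(e)$, for all judgements of $J$
at once. The case $o(a)$ is clear, and for $;$ and $?$ we apply the
induction hypothesis to the premises. Let $e=f$, so that $u=\tick u'$ with
$u'\in\Fin(e_f)$. Every binding in $J$ belongs to the original environment
or was introduced by \textsc{Rec}. Hence, whether $f$ is typed by
\textsc{Var} or by \textsc{Rec}, $J$ contains a judgement for $e_f$ with the
same $\cU$. Thus $[u]=[u']\in\cU$.

\smallskip
Say that $\cE=\bigcup_X\cA_X\cdot X\cup\cB$ \emph{covers}
$w\in\Gamma^\omega$ in $\Delta$ if either $\theta(w)\in\gamma(\cB)$, or
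$w=uv$ with $[u]\in\cA_X$ and $v\in\Inf(g)$, where $X$ is bound to $g$ in
$\Delta$. Covering persists when $\cE$ is enlarged, and
\begin{equation}\label{eq-cover}
\text{if $\cE$ covers $w$ and $[u]\in\cA$, then $\cA\cdot\cE$ covers $uw$.}
\end{equation}

\noindent
\emph{Claim 2. If $w\in\Inf(e)$, then $\cE$ covers $w$ in $\Delta$.}
Use induction on the typing derivation. For \textsc{Var} take $u=\epsilon$.
The cases \textsc{Prim} and \textsc{Choice} follow from
Lemma~\ref{lem-inf}, and \textsc{Seq} follows from that lemma, Claim~1 and
\eqref{eq-cover}.

For \textsc{Rec}, in the notation of Figure~\ref{fig-rules}, start from
$w_0=w$. Given $w_n\in\Inf(f)$, write $w_n=\tick v$ with $v\in\Inf(e_f)$.
By the induction hypothesis, either $\cE$ covers $v$ in $\Delta$, and we
stop, or $v=u_{n+1}w_{n+1}$ with $[u_{n+1}]\in\cA$ and $w_{n+1}\in\Inf(f)$,
and we continue. If we stop, then $w=\tick u_1\cdots\tick u_n\tick v$ is
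covered by $\cA^*\cdot\cE$, by \eqref{eq-cover}. Otherwise the prefixes
$\tick u_1\cdots\tick u_n$ of $w$ have unbounded length. Hence
$w=\tick u_1\tick u_2\cdots$, and
$\theta(w)\in\gamma(\cA)^\omega\subseteq\gamma(\cA^\omega)$ by
\eqref{eq-alpha}.

\smallskip
Now apply both claims to the given judgement. Claim~1 is the first
assertion. Since $\eta$ satisfies the bindings of $\Delta$, every $w$
covered by $\cE$ has $\theta(w)\in\gamma(\cE(\eta))$, so Claim~2 gives the
second. \qed
\end{proof}

\begin{remark}
The $\tick$s guarantee progress even when $[\epsilon]\in\cA$. A fixpoint
argument over $\Sigma$ needs extra care here: the greatest solution of
$X=\{\epsilon\}\cdot X$ is $\Sigma^{\leq\omega}$, whereas
$\{\epsilon\}^\omega=\{\epsilon\}$ \cite[Section~2]{ESX}.
\end{remark}

\subsection{Completeness}

For expressions $e,e'$ and $u\in\Gamma^*$ define
\[
 e\xrightarrow{u}e'\ \iff\ u\,\Obs(e')\subseteq\Obs(e),\qquad
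 \cR(e,e')=\{[u]\mid e\xrightarrow{u}e'\}.
\]
Arrows compose, their labels being concatenated. Since $\Obs(e)$ is
prefix-closed, $e\xrightarrow{u}e'$ implies $u\,\Inf(e')\subseteq\Inf(e)$.
The clauses for $\Obs$ provide the arrows
\begin{equation}\label{eq-arrows}
 f\xrightarrow{\tick}e_f,\quad
 e_1\,?\,e_2\xrightarrow{\epsilon}e_i,\quad
 e_1\,;e_2\xrightarrow{\epsilon}e_1,\quad
 e_1\,;e_2\xrightarrow{u}e_2\ \ (u\in\Fin(e_1)).
\end{equation}
From now on we use one variable $X_g$ for each $g\in\cF$.

\begin{definition}[Witness]
An expression $e$ \emph{witnesses} $\bigcup_g\cA_g\cdot X_g\cup\cB$ if
$\cA_g\subseteq\cR(e,g)$ for all $g$, and
$\gamma(\cB)\lesssim\theta(\Inf(e))$.
\end{definition}

If $e$ witnesses two effect expressions, it witnesses their union. The
other operations are dealt with as follows.

\begin{lemma}\label{lem-wit}
Let $\cA\in\cM_*$.
\begin{itemize}
\item[(a)] If $\cA\subseteq\cR(e,e')$ and $e'$ witnesses $\cE$, then $e$
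witnesses $\cA\cdot\cE$.
\item[(b)] If $\cA\subseteq\cR(e_f,f)$, then $\cA^*\subseteq\cR(f,e_f)$ and
$f$ witnesses $\cA^\omega$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) For the coefficients, compose arrows. For the constant term, let $z$
be in the cell of $(AC,D)$, where $A\in\cA$ and $(C,D)$ is in the constant
term of $\cE$. Pick any $v\in CD^\omega$. By hypothesis there are $u$ with
$[u]=A$ and $e\xrightarrow{u}e'$, and $w\in\Inf(e')$ with
$v\approx\theta(w)$. Then $uw\in\Inf(e)$, and
$z\approx\theta(u)v\approx\theta(uw)$ by Lemma~\ref{lem-buchi}(b) and~(a).

(b) Given classes $A_1,A_2,\ldots$ in $\cA$, choose $u_i$ with $[u_i]=A_i$
and $e_f\xrightarrow{u_i}f$. Put $p_n=\tick u_1\cdots\tick u_n$. Composing
arrows gives, for $n\geq0$,
\[
 f\xrightarrow{p_n}f\xrightarrow{\tick}e_f .
\]
Thus $A_1\cdots A_n\in\cR(f,e_f)$, which proves the first assertion.
Moreover $p_n\in\Obs(f)$, because $\epsilon\in\Obs(f)$. For an infinite
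sequence of classes it follows that $w=\tick u_1\tick u_2\cdots$ is in
$\Inf(f)$, and every word $x_1x_2\cdots$ with $x_i\in A_i$ is similar to
$\theta(w)$ by definition. Together with \eqref{eq-alpha} this yields
$\gamma(\cA^\omega)\lesssim\gamma(\cA)^\omega\lesssim\theta(\Inf(f))$. \qed
\end{proof}

\begin{theorem}[Completeness]\label{thm-complete}
For every expression $e$, in particular for every procedure, there is a
derivation $\vdash e\eff(\cU_e,\cV_e)$ with $\cU_e\in\cM_*$ and
$\cV_e\in\cM_{\leq\omega}$ such that
\[
 T(e)\subseteq L(\fA)\quad\text{if and only if}\quad
 \gamma(\cU_e)\cup\gamma(\cV_e)\subseteq L(\fA).
\]
\end{theorem}
\begin{proof}
Put $\cU_e=\{[u]\mid u\in\Fin(e)\}$. The clauses for $\Fin$ give
\[
 \cU_{o(a)}=\{[a]\},\quad \cU_f=\cU_{e_f},\quad
 \cU_{e_1;e_2}=\cU_{e_1}\cdot\cU_{e_2},\quad
 \cU_{e_1?e_2}=\cU_{e_1}\cup\cU_{e_2},
\]
which is what the rules require of first components. For $S\subseteq\cF$
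let $\Delta_S=\{g\eff(\cU_g,X_g)\mid g\in S\}$. We show that for all $S$
and $e$
\[
 \Delta_S\vdash e\eff(\cU_e,\cE)\quad
 \text{for some $\cE$ witnessed by $e$,}
\]
by induction on $|\cF\setminus S|$ and, within that, on $e$.
\begin{itemize}
\item If $e=o(a)$, rule \textsc{Prim} gives $\emptyset$, which is witnessed
vacuously.
\item If $e=f\in S$, rule \textsc{Var} gives $X_f$, which is witnessed since
$f\xrightarrow{\epsilon}f$.
\item If $e$ is $e_1\,?\,e_2$ or $e_1\,;e_2$, take $\cE_i$ witnessed by $e_i$
from the induction hypothesis. The rules give $\cE_1\cup\cE_2$ or
$\cE_1\cup\cU_{e_1}\cdot\cE_2$, respectively. This is witnessed by $e$, by
\eqref{eq-arrows} and Lemma~\ref{lem-wit}(a).
\item If $e=f\notin S$, the induction hypothesis for $S\cup\{f\}$ types $e_f$
with an effect expression witnessed by $e_f$. Write it as
$\cA\cdot X_f\cup\cE$ with $X_f$ not occurring in $\cE$. Then
$\cA\subseteq\cR(e_f,f)$ and $e_f$ witnesses $\cE$. Rule \textsc{Rec} gives
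$\cA^*\cdot\cE\cup\cA^\omega$, which $f$ witnesses by
Lemma~\ref{lem-wit}(b) and~(a).
\end{itemize}

For $S=\emptyset$ no variable occurs, so we obtain
$\vdash e\eff(\cU_e,\cV_e)$ with $\gamma(\cV_e)\lesssim\theta(\Inf(e))$.
Also $\gamma(\cU_e)\lesssim\theta(\Fin(e))$, since words of one class are
similar. With Theorem~\ref{thm-sound} we arrive at
\[
 T(e)\ \subseteq\ \gamma(\cU_e)\cup\gamma(\cV_e)\ \lesssim\ T(e),
\]
and Lemma~\ref{lem-buchi}(c) finishes the proof. \qed
\end{proof}

We did not need to know which closed set $\cV_e$ is. It can be identified
afterwards, and it is the one found in~\cite{HC}; see
Appendix~\ref{app-proofs}.

\begin{corollary}\label{cor-exact}
The effect constructed above satisfies
$\cV_e=\alpha(\{w\mid e\uparrow w\})$.
\end{corollary}

\section{Conclusions}

Soundness and completeness of B\"uchi types can be read off the finite
rules. For soundness one cuts a trace at the recursive calls, and for
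completeness one glues a trace together from loops. An effect usually
denotes more words than the program produces, but in the derivation
constructed here each of them is similar to a real trace. This is all that
acceptance depends on, so one never has to prove that the abstraction
commutes with $\omega$-iteration or with fixpoints.

\appendix

\section{Examples}

\begin{example}
We revisit the first example of~\cite{HC}. The automaton has an initial
state $0$ and a final state $1$; from either state, $a$ leads to $0$ and $b$
leads to $1$. The body of $f=o(b)\,;o(a)\,;f$ has the effect
$(\emptyset,\{[ba]\}\cdot X_f)$, whose coefficient comes from the arrow
$e_f\xrightarrow{ba}f$. Rule \textsc{Rec} yields
$\cV_f=\{([b],[b]),([ba],[ba])\}$, which denotes all words with infinitely
many $b$s. The only trace is $b(ab)(ab)\cdots$. Each denoted word is
similar to it: cut the word after every $b$, and note that all finite
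words ending in $b$ are in one class.
\end{example}

\begin{example}
The body of $h=h$ has the effect $(\emptyset,X_h)$. Rule \textsc{Rec} yields
$\cV_h=\{([\epsilon],[\epsilon])\}$, which denotes $\{\epsilon\}$. The proof
of Lemma~\ref{lem-wit}(b) produces $\tick^\omega\in\Inf(h)$, so silent
divergence needs no separate treatment.
\end{example}

\section{Proofs}\label{app-proofs}

The first two proofs are the usual ones (compare~\cite{HC,PP}).

\begin{proof}[of Lemma~\ref{lem-buchi}]
Part (b) is an instance of the definition of $\approx$. For (a) and (c) it
suffices to treat a generating step $v=x_1x_2\cdots$, $w=y_1y_2\cdots$ with
$[x_i]=[y_i]$. For (a), add $u$ as a first factor on both sides. For (c),
note that $x_i$ is empty exactly when $y_i$ is, so $v$ and $w$ are both
finite or both infinite. In an accepting run on $v$, replace the segment
on each nonempty $x_i$ by a segment on $y_i$ that has the same endpoints
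and visits $F$ if the old one does. The new run ends in the same state in
the finite case, and visits $F$ infinitely often in the infinite case.

For (d) we use Ramsey's theorem~\cite{Ramsey}: if the pairs $i<j$ of natural
numbers are coloured with finitely many colours, then all pairs from some
infinite set have the same colour. Take any factorisation $w=x_1x_2\cdots$
into finite, possibly empty, words and colour $i<j$ with
$[x_{i+1}\cdots x_j]$. Let all pairs from $i_1<i_2<\cdots$ have colour $D$.
The indices $i_1,i_2,i_3$ show that $DD=D$. So
$C=[x_1\cdots x_{i_2}]=[x_1\cdots x_{i_1}]D$ satisfies $CD=C$, and
$w\in CD^\omega$. \qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem-closed}]
A cell that meets $\gamma(\cV\cup\cV')$ meets $\gamma(\cV)$ or
$\gamma(\cV')$, so the union is closed. For the product, let $A\in\cA$ and
$(C,D)\in\cV$. The pair $(AC,D)$ is linked. Suppose that its cell meets that
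of a linked pair $(C',D')$, say
\[
 xd_1d_2\cdots=x'd_1'd_2'\cdots,\qquad
 [x]=AC,\quad [d_i]=D,\quad [x']=C',\quad [d_i']=D'.
\]
Since $C'D'=C'$, we may move finitely many $d_i'$ into $x'$ and assume that
$x'=xy$. For $c\in C$ we then have $cd_1d_2\cdots=cyd_1'd_2'\cdots$. As
$\cV$ is closed, it contains the linked pair $([cy]D',D')$. Finally
$A[cy]D'=[xy]D'=C'$, so $(C',D')\in\cA\cdot\cV$. \qed
\end{proof}

\begin{proof}[of Corollary~\ref{cor-exact}]
Let $V=\{w\mid e\uparrow w\}$. We have shown that
$V\subseteq\gamma(\cV_e)\lesssim V$. As $\cV_e$ is closed, the inclusion
gives $\alpha(V)\subseteq\cV_e$.

For the converse, note that the colouring in the proof of
Lemma~\ref{lem-buchi}(d) depends only on the classes $[x_i]$. Hence two
words related by a generating step of $\approx$ lie in a common cell. (This
is \cite[Lemma~8]{HC}; neither of our theorems uses it.) The denotation of a
closed set is therefore a union of $\approx$-classes. From
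$\gamma(\cV_e)\lesssim V\subseteq\gamma(\alpha(V))$ we now get
$\gamma(\cV_e)\subseteq\gamma(\alpha(V))$. Since cells are nonempty and
$\alpha(V)$ is closed, $\cV_e\subseteq\alpha(V)$. \qed
\end{proof}

\end{document}
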